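\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bflambda{\boldsymbol{\lambda}}
\def\ii{\mathrm{i}}
\def\Cset{\mathbb{C}}
\def\calI{\mathcal I}
\renewcommand\Im{\mathop\mathrm{Im}\nolimits}
\renewcommand\Re{\mathop\mathrm{Re}\nolimits}

\title[A short proof of the Jerrum--Patel theorem]{A short proof of the Jerrum--Patel theorem on zeros of the independence polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass{05C31, 05C69, 05C75, 82B20}

\begin{abstract}
Jerrum and Patel proved that the independence polynomials of bounded-degree graphs excluding a fixed subdivided claw have a common zero-free neighbourhood of $[0,\infty)$. We give a short, self-contained proof of this theorem and of its multivariate form. It rests on two observations. In a connected bipartite graph, the last common ancestor of two vertices of a breadth-first layer is the centre of an induced, possibly degenerate, subdivided claw. And a zero of the independence polynomial makes $1$ an eigenvalue of a certain skew-symmetric matrix, which therefore cannot be close to a real one.

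We also show that the neighbourhood cannot in general be taken to be a sector, answering a question of Jerrum and Patel.
\end{abstract}

\maketitle

\section{Introduction}

In the hard-core model, particles occupy the vertices of a finite graph $G=(V,E)$, subject to the rule that no two of them are adjacent. The possible configurations thus form the collection $\calI(G)$ of independent sets of $G$. Given fugacities $\bflambda=(\lambda_v)_{v\in V}\in\Cset^V$, the partition function of the model is the multivariate independence polynomial
\[
Z_{G,\bflambda}=\sum_{S\in\calI(G)}\lambda_S,\qquad\text{where }\lambda_S=\prod_{v\in S}\lambda_v .
\]
When every fugacity equals $\lambda$ we write $Z_{G,\lambda}$. If the zeros of these polynomials stay away from the positive real axis as $G$ ranges over a class of graphs, then the model has no phase transition on that class in the sense of Lee and Yang.

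Heilmann and Lieb~\cite{HL} showed that all zeros of $Z_{G,\lambda}$ are real and negative when $G$ is a line graph, and Chudnovsky and Seymour~\cite{CS} proved the same for claw-free graphs. Let $S_{i,j,k}$ be the subdivided claw formed by three paths of lengths $i$, $j$ and $k$ with a common end, and call a graph $H$-free if it has no induced copy of $H$. Our purpose is to give a simple proof of the following theorem~\cite[Theorem~3]{JP}.

\begin{theorem}[Jerrum--Patel]\label{thm:uni}
For all integers $t\geq1$ and $\Delta\geq3$, there is a connected open set $F$ with $[0,\infty)\subseteq F\subseteq\Cset$ such that $Z_{G,\lambda}\neq0$ for every $\lambda\in F$ and every $S_{t,t,t}$-free graph $G$ of maximum degree at most $\Delta$.
\end{theorem}

Our proof also gives the multivariate version~\cite[Theorem~5]{JP}.

\begin{theorem}[Jerrum--Patel]\label{thm:multi}
For all integers $t\geq1$ and $\Delta\geq3$ and every $\lambda_0>0$, there is a connected open set $F$ with $[0,\lambda_0]\subseteq F\subseteq\Cset$ such that $Z_{G,\bflambda}\neq0$ for every $S_{t,t,t}$-free graph $G=(V,E)$ of maximum degree at most $\Delta$ and every $\bflambda\in F^V$.
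\end{theorem}

The original proof has a structural half and an analytic half, and we simplify both. The structural half is a lemma imported from Jerrum~\cite[Lemma~14]{Jerrum}: connected induced bipartite subgraphs of $G$ have breadth-first layers of bounded size. Jerrum proves it by joining the root to three well-separated vertices by a minimum directed Steiner tree, and analysing the possible shapes and chords of that tree. We use two vertices and their last common ancestor, and let the path back to the root be the third leg of the claw. No chord can then occur, so the case analysis disappears.

The analytic half in~\cite{JP} is an induction over recursively defined `admissible pairs' of vertex sets. It shows simultaneously that certain partition functions are non-zero and that their ratios lie in a half-plane, whose invariance is the subject of a separate lemma. We keep the elementary identity behind that induction, but read it as a system of linear equations. After rescaling, the system says that a zero of $Z_{G,\bflambda}$ gives a non-zero solution of $Kx=x$, where $K$ is sparse and skew-symmetric. For non-negative fugacities $K$ is real, so its eigenvalues are purely imaginary, and one inner product shows that $1$ is not an eigenvalue for nearby fugacities either. Admissible pairs, ratios and invariant regions are no longer needed.

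The complete proof is in Section~\ref{sec:proof} and quotes no other result. It is written with crude constants; Remark~\ref{rem:constants} shows that it also yields the explicit regions of~\cite{JP}.

Jerrum and Patel ask in their concluding remarks whether $F$ in Theorem~\ref{thm:uni} may be taken to be a sector about the positive real axis. In Section~\ref{sec:example}, which is independent of the main proof, we show that the answer is no whenever $t\geq2$ and $\Delta\geq6$.

\begin{theorem}\label{thm:sector}
For every $\theta>0$ there is an $S_{1,2,2}$-free graph $G$ of maximum degree $6$ such that $Z_{G,\lambda}$ has a zero with $|\arg\lambda|<\theta$.
\end{theorem}

\subsubsection*{{\bf Related results}}
The idea of realising zeros as eigenvalues of a matrix indexed by an auxiliary tree goes back to Godsil's path tree for the matching polynomial~\cite{Godsil}. Analogues of the path tree for independent sets were studied by Leake and Ryder~\cite{LR} and by Bencs~\cite{BencsTrees}. The nodes of our tree are connected induced bipartite subgraphs. These are the clusters of~\cite{Jerrum}, and they also index the Christoffel--Darboux identities of Bencs~\cite{BencsCD}, who deduced the Chudnovsky--Seymour theorem by evaluating such an identity at a zero and its conjugate. Our inner product is in the same spirit. The eigenvalue estimate itself is a form of the classical inequality of Bendixson and Hirsch~\cite{Bendixson,Hirsch}.

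There has been recent progress on deducing zero-freeness from probabilistic hypotheses. Peters, Regts and Reppekus~\cite{PRR} deduce it from very strong spatial mixing, a property which, as they point out, can fail even for claw-free graphs. Shao and Shi~\cite{SS} deduce it from coupling independence for Potts and Holant models. An approach to Theorem~\ref{thm:uni} along the latter lines would need a transfer theorem together with a coupling estimate such as that of~\cite{Jerrum}, which itself depends on the bound on layers.

\section{Notation}

Let $G=(V,E)$ be a graph with fugacities $\bflambda$, and let $U\subseteq V$. The subgraph induced by $U$ is $G[U]$, and $Z(U)$ is its partition function, so that $Z(\emptyset)=1$ and $Z(V)=Z_{G,\bflambda}$. The set of vertices outside $U$ that have a neighbour in $U$ is $\partial U$.

We measure how far a complex number is from the non-negative real axis by
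\[
h(z)=\bigl|\Im\sqrt z\,\bigr|=\sqrt{(|z|-\Re z)/2}.
\]
This does not depend on the choice of square root. The function $h$ is continuous on $\Cset$ and vanishes exactly on $[0,\infty)$.

\section{Zero-free regions when a subdivided claw is excluded}\label{sec:proof}

Throughout this section $G=(V,E)$ is an $S_{t,t,t}$-free graph of maximum degree at most $\Delta$, and $r=\Delta^{3t}$.

Given a root $u\in V$, a \emph{cluster} is either the empty set or a set $C\subseteq V$ containing $u$ such that $G[C]$ is connected and bipartite. The \emph{layer} $L_j$ of a non-empty cluster $C$ consists of the vertices at distance $j$ from $u$ in $G[C]$. Since $G[C]$ is bipartite, each of its edges joins two consecutive layers. Apart from the value of $r$, the first lemma is due to Jerrum~\cite{Jerrum}.

\begin{lemma}\label{lem:layers}
Every layer of a cluster has at most $r$ vertices.
\end{lemma}

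\begin{proof}
Consider a layer $L_d$ of a cluster $C$. As $|L_d|\leq\Delta^d$, we may assume $d\geq t$. Call $w\in L_j$ an \emph{ancestor} of $a\in L_d$ if $G[C]$ contains a path of length $d-j$ from $w$ to $a$. We claim that
\begin{equation}\label{eq:claim}
\text{if $a,b\in L_d$ share an ancestor in $L_t$, then they share one in some $L_j$ with $j>d-t$.}
\end{equation}
Choose a common ancestor $w\in L_j$ with $j$ as large as possible, so $j\geq t$. Take shortest paths in $G[C]$ from $w$ to $a$, to $b$ and to $u$, and delete $w$ from each. The first two have no common vertex and no edge between them, because a common vertex, or the end of such an edge nearer to $u$, would be a later common ancestor. They lie in the layers after $L_j$ and the third path lies in the layers before $L_j$, so no edge joins them to the third. Hence $w$ and the three paths induce a subdivided claw with legs of lengths $d-j$, $d-j$ and $j$ (a path, if $j=d$). Since $G$ is $S_{t,t,t}$-free, $d-j<t$, as claimed.

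By \eqref{eq:claim}, the vertices of $L_d$ with a given ancestor in $L_t$ are pairwise at distance less than $2t$, so there are at most $1+\Delta+\dots+\Delta^{2t-1}\leq\Delta^{2t}$ of them. Therefore $|L_d|\leq\Delta^{2t}|L_t|\leq r$.
\end{proof}

\begin{lemma}\label{lem:main}
If $h(\lambda_S)<2^{-\Delta r}$ for every $S\subseteq V$ with $1\leq|S|\leq r$, then $Z_{G,\bflambda}\neq0$.
\end{lemma}

\begin{proof}
Suppose that $Z(V)=0$. The hypotheses pass to induced subgraphs and $Z(\emptyset)=1$, so after deleting vertices we may assume that $Z(V\setminus\{u\})\neq0$ for some $u\in V$. Take $u$ as the root, and for each cluster $C$ put
\[
U_C=V\setminus(\{u\}\cup C\cup\partial C).
\]

Let $C$ be a non-empty cluster. Deleting its last layer leaves a cluster $C^-$, and we call $C$ a \emph{child} of $C^-$. The set $N=U_{C^-}\setminus U_C$ consists of the vertices outside $C$ that have a neighbour in the last layer of $C$ and in no other layer. So the children of $C$ are precisely the sets $C\cup S$ with $S$ a non-empty independent subset of $N$. By Lemma~\ref{lem:layers} we have $|N|\leq\Delta r$, so $C$ has fewer than $2^{\Delta r}$ children. Sorting the independent subsets of $U_{C^-}$ by their intersection $S$ with $N$, and noting that $U_C\setminus\partial S=U_{C\cup S}$, we obtain the identity used in~\cite{JP}:
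\begin{equation}\label{eq:identity}
Z(U_{C^-})=Z(U_C)+\sum_{D:\,D^-=C}\lambda_{D\setminus C}\,Z(U_D).
\end{equation}
The empty cluster has the single child $\{u\}$, and for $C=\emptyset$ the right-hand side of \eqref{eq:identity} equals $Z(V)$, which is $0$.

Choose a square root $\sigma_v$ of each $\lambda_v$, write $\sigma_S=\prod_{v\in S}\sigma_v$, and set $x_C=\sigma_CZ(U_C)$. The vector $x$ is non-zero, since $x_\emptyset=Z(V\setminus\{u\})$. Multiplying \eqref{eq:identity} by $\sigma_C$ gives, for every cluster $C$,
\[
x_C=\sigma_{C\setminus C^-}\,x_{C^-}-\sum_{D:\,D^-=C}\sigma_{D\setminus C}\,x_D,
\]
where the first term on the right is absent if $C=\emptyset$. In other words $x=Kx$, where $K$ is the skew-symmetric matrix with $K_{D,D^-}=-K_{D^-,D}=\sigma_{D\setminus D^-}$ for each non-empty cluster $D$, and with all other entries zero.

Each row of $K$ has at most $2^{\Delta r}$ non-zero entries. Each of these is a square root of $\lambda_S$ for some layer $S$, so by Lemma~\ref{lem:layers} and our hypothesis, $\sum_D|\Im K_{C,D}|<1$ for every $C$. The entrywise real part of $K$ is a real skew-symmetric matrix, so it contributes nothing to $\Re(x^*Kx)$. Hence
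\begin{equation}\label{eq:inner}
\|x\|^2=\Re(x^*Kx)\leq\sum_{C,D}|\Im K_{C,D}|\,|x_C|\,|x_D|
\leq\sum_C|x_C|^2\sum_D|\Im K_{C,D}|<\|x\|^2,
\end{equation}
where the second inequality uses $2|x_C||x_D|\leq|x_C|^2+|x_D|^2$. This is a contradiction.
\end{proof}

Both theorems now follow from the continuity of $h$.

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
The set $\{\lambda\in\Cset:h(\lambda^j)<2^{-\Delta r}\text{ for }j=1,\dots,r\}$ is open and contains $[0,\infty)$. Let $F$ be its component containing $[0,\infty)$, and apply Lemma~\ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
For $j=1,\dots,r$, the continuous function $h(z_1\cdots z_j)$ vanishes on the compact set $[0,\lambda_0]^j$. So there is $\delta>0$ such that all $r$ functions are less than $2^{-\Delta r}$ whenever each $z_i$ is at distance less than $\delta$ from $[0,\lambda_0]$. Let $F$ be the open $\delta$-neighbourhood of $[0,\lambda_0]$, and apply Lemma~\ref{lem:main}.
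\end{proof}

\begin{remark}\label{rem:constants}
The explicit criterion in \cite[Lemma~9]{JP} asks that $\lambda_S$ lie in the parabolic region $\{z:h(z)<1/(2\sqrt k)\}$ whenever $|S|\leq r$, where $k=2^{\Delta r}$ and $r=2+2\Delta\sum_{i=0}^{2t-1}(\Delta-1)^i$. Two adjustments to our proof give this criterion with the smaller value $r=2\Delta(\Delta-1)^{2t-2}$.

First, in Lemma~\ref{lem:layers} we may still assume $d\geq t$. Fix a shortest path $P_a$ in $G[C]$ from $u$ to each $a\in L_d$, and split $L_d$ into at most $\Delta(\Delta-1)^{t-1}$ classes according to the vertex of $P_a$ in $L_t$. Write $a\to b$ if the vertex of $P_a$ in $L_{d-t+1}$ is an ancestor of $b$. For a given $a$ there are fewer than $(\Delta-1)^{t-1}$ such $b\neq a$. If $a$ and $b$ are in the same class, then \eqref{eq:claim}, applied to the cluster $V(P_a)\cup V(P_b)$, shows that $a\to b$ or $b\to a$. Counting pairs, each class has fewer than $2(\Delta-1)^{t-1}$ members.

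Secondly, in \eqref{eq:inner} use $2|x_D||x_{D^-}|\leq k^{1/2}|x_D|^2+k^{-1/2}|x_{D^-}|^2$. Since each cluster has fewer than $k$ children, this gives $\|x\|^2\leq2\sqrt k\,\max_{|S|\leq r}h(\lambda_S)\,\|x\|^2$, as required.
\end{remark}

\section{An example}\label{sec:example}

Like several of the examples in \cite[Section~5]{JP}, ours is a blow-up of an even cycle, which we analyse by collapsing it to a weighted cycle. The zeros come from the familiar mechanism of two competing dominant terms~\cite{BKW}. We arrange that the odd positions gain a factor $2$ at every step, while the even positions gain a factor $\lambda$ once in every $m$ steps. The two then balance near $\lambda=2^m$.

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Let $m$ be large and $n=m^2$. Take a cycle whose vertices are the residues modulo $2n$, and replace vertex $i$ by a graph $H_i$ as follows. The last column gives the total weight $w_i=Z_{H_i,\lambda}-1$ of the non-empty independent sets of $H_i$.
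\[
\begin{array}{lll}
i\text{ odd:}&\text{an edge and an isolated vertex,}&w_i=2\lambda^2+3\lambda;\\
i\text{ even},\ 2m\nmid i\text{:}&\text{two isolated vertices,}&w_i=\lambda^2+2\lambda;\\
2m\mid i\text{:}&\text{three isolated vertices,}&w_i=\lambda^3+3\lambda^2+3\lambda.
\end{array}
\]
Add all edges between $H_i$ and $H_{i+1}$ for each $i$. The resulting graph $G_m$ has maximum degree~$6$.

Suppose that $G_m$ contains an induced copy $T$ of $S_{1,2,2}$. As $T$ has a vertex of degree $3$, it meets some $H_i$ in a set $M$ of two or three vertices. Every other vertex of $T$ is adjacent to all or none of $M$. Since $T$ is a tree on six vertices, $M$ must consist of leaves with a common neighbour. No two leaves of $S_{1,2,2}$ have a common neighbour, so $G_m$ is $S_{1,2,2}$-free.

We have $Z_{G_m,\lambda}=\sum_Jw_J$, where $J$ runs over the independent sets of the cycle and $w_J=\prod_{i\in J}w_i$. Let $J_0$ and $J_1$ be the sets of even and of odd residues. Put $\lambda=2^me^{z/m}$ with $|z|\leq4$; all estimates below are uniform in $z$ as $m\to\infty$. Exactly $m$ residues are multiples of $2m$, so
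\[
\frac{w_{J_0}}{w_{J_1}}=\frac{\lambda^m}{2^n}\bigl(1+O(2^{-m})\bigr)^{2n}=e^z+o(1).
\]

To see that the other terms are negligible, define a sequence $(c_i)$ of period $2m$ by
\[
c_{2j}=2^{m/2-j}|\lambda|,\qquad c_{2j+1}=2^{j+1-m/2}|\lambda|\qquad(0\leq j<m).
\]
Then $c_i\geq2^{m/2}$ for large $m$, and $c_{i-1}c_i$ equals $2|\lambda|^2$, $|\lambda|^2$ and $2^m|\lambda|^2$ respectively in the three cases above. Thus $|w_i|/(c_{i-1}c_i)$ is $1+O(1/m)$ for the $m$ multiples of $2m$, and $1+O(2^{-m})$ for the other residues. It follows that, for every $J$, the value $|w_J|$ is within an absolute constant factor of
\[
\prod_{i\in J}c_{i-1}c_i=\prod_{i\notin X(J)}c_i,\qquad\text{where }X(J)=\{i:i\notin J\text{ and }i+1\notin J\}.
\]
The set $X(J)$ is empty exactly when $J$ is $J_0$ or $J_1$. Otherwise it determines $J$, because membership of $J$ alternates between consecutive elements of $X(J)$. Summing over all non-empty sets of residues in place of $X(J)$, we get
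\[
\sum_{J\neq J_0,J_1}\Bigl|\frac{w_J}{w_{J_1}}\Bigr|=O\bigl((1+2^{-m/2})^{2n}-1\bigr)=o(1).
\]

Therefore $Z_{G_m,\lambda}/w_{J_1}$, which is a holomorphic function of $z$, converges uniformly to $1+e^z$ on $|z|\leq4$. By Hurwitz's theorem it has, for large $m$, a zero $z_m$ with $z_m\to\pi\ii$. The corresponding zero $2^me^{z_m/m}$ of $Z_{G_m,\lambda}$ has argument $(\pi+o(1))/m$, which tends to $0$.
\end{proof}

\section{Concluding Remarks}

The excluded subdivided claw enters the proof of Lemma~\ref{lem:main} only through the bound on layers. The conclusions of Theorems~\ref{thm:uni} and~\ref{thm:multi} therefore hold for any hereditary class of bounded-degree graphs whose clusters have layers of bounded size.

Theorem~\ref{thm:sector} leaves two questions about the shape of the zero-free region when $t\geq2$. Is there a zero-free sector when $\Delta\in\{3,4,5\}$? And for larger $\Delta$, how small can the argument of a zero of large modulus $\rho$ be? Lemma~\ref{lem:main} gives a lower bound of order $\rho^{-r/2}$, whereas the zeros constructed in Section~\ref{sec:example} have argument of order $1/\log\rho$.

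\end{document}
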